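\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Curvature of four dimensional shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang proved that a four dimensional shrinking gradient Ricci
soliton with bounded scalar curvature $S$ satisfies $|\Rm|\leq c\,S$. We
prove this by one application of the maximum principle, to the function
$|\Rm|+|\Ric|^{2}(S+1)^{-1/2}-KS$. No preliminary curvature bound, derivative
estimate or decay estimate for $S$ is needed. A second short argument shows
that $c$ depends only on the upper bound of $S$ and on the curvature near a
minimum point of the potential.
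\end{abstract}

\maketitle

A shrinking gradient Ricci soliton is a complete connected Riemannian
manifold $(M,g)$ together with a smooth function $f$ such that
\begin{equation*}
\Ric+\mathrm{Hess}(f)=\frac{1}{2}\,g.
\end{equation*}
Such solitons model the type-I singularities of the Ricci flow \cite{EMT}. In
dimension three they have nonnegative curvature operator \cite{H,Ch}, so the
scalar curvature $S$ dominates the full curvature tensor $\Rm$. In dimension
four the curvature may change sign \cite{FIK}. Munteanu and Wang \cite{MW}
discovered that the domination nevertheless persists when $S$ is bounded. The
purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[Munteanu--Wang]
\label{Main}If a four dimensional shrinking gradient Ricci soliton $(M,g,f)$
has bounded scalar curvature $S$, then for some constant $c>0$,
\begin{equation*}
|\Rm|\leq c\,S\quad \text{on }M.
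\end{equation*}
\end{theorem}

The proof in \cite{MW}, which is also the one presented in Cao's survey
\cite{Ca}, improves the estimate in stages. It bounds successively
$|\Ric|^{2}/S$, $|\Rm|$, $|\nabla \Rm|$, $|\Rm|^{2}/S$ and
$|\nabla \Rm|^{2}/S$, then proves a gradient estimate for $\ln S$, and finally
bounds $|\Ric|/S$. Most of these stages have their own maximum principle
argument, and several use the quadratic lower bound for $S$ of Chow, Lu and
Yang \cite{CLY}. Other approaches to the boundedness of the curvature, by
$\epsilon$-regularity or by blow-up, are discussed in \cite{LOQW,WW}.

Our proof has one stage. We show that for large $K$ the function
\begin{equation*}
w=|\Rm|+\frac{|\Ric|^{2}}{\sqrt{S+1}}-KS
\end{equation*}
satisfies $\Delta _{f}w\geq \delta w^{2}$ wherever it is positive, where
$\Delta _{f}$ is the weighted Laplacian and $\delta >0$ is a constant. This
forces $w\leq 0$. The reason for the inequality is that the last two terms of
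$w$ contribute positive multiples of $|\nabla \Ric|^{2}$, $|\Ric|^{4}$ and
$K|\Ric|^{2}$ to $\Delta _{f}w$. In dimension four, these absorb all the error
terms outside a compact set.

Munteanu and Wang also specify the dependence of the constant
\cite[Theorem 2.5]{MW}. We recover this as well.

\begin{theorem}
\label{Uniform}Suppose that $S\leq A$ in Theorem \ref{Main}, and let $p$ be a
minimum point of $f$. There is a radius $\rho$, depending only on $A$, such
that $c$ can be chosen to depend only on $A$ and $\sup_{B_{p}(\rho )}|\Rm|$.
\end{theorem}

Several ingredients come from earlier work. The pointwise inequality in Lemma
\ref{Curv} is the basic observation of \cite{MW}, in the form recorded in
\cite[Lemma 1]{Chan}; we include its short proof. Dividing $|\Ric|^{2}$ by a
power of $S$, adding $|\Ric|^{2}$ to $|\Rm|$, and cutting off by a linear
function of $f$ are devices used at different stages of \cite{MW}. The power
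$1/2$ appears in \cite{Ca,CRZ}. The idea of subtracting a large multiple of
$S$ is taken from Chan \cite{Chan}. He used functions such as
$|\Ric|+|\Ric|^{2}-CS$ to prove $|\Rm|\leq c\,S$ on four dimensional steady
solitons that are not Ricci flat and have $S\to 0$ at infinity. Chan, Ma and
Zhang \cite{CMZ} later replaced this decay by boundedness of the curvature. In
both works a bound on the Ricci curvature is available beforehand. What we add
is the observation that on a shrinking soliton these devices fit into a single
function, for which no prior bound is required, together with the weighted
term used for Theorem \ref{Uniform}.

\section{Curvature estimate}

In this section we prove Theorem \ref{Main}. We begin with the standard facts
that will be used. Throughout, $(M,g,f)$ is a four dimensional shrinking
gradient Ricci soliton, compact or not, and
$\Delta _{f}=\Delta -\langle \nabla f,\nabla \,\cdot \,\rangle$. The squared
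norm of a tensor is the sum of the squares of its components in an
orthonormal frame. In particular, $|S|\leq 2|\Ric|$ and $|\Ric|\leq 2|\Rm|$.

After adding a constant to $f$, we have \cite{H}
\begin{equation}
S+|\nabla f|^{2}=f,\qquad \Delta _{f}f=2-f.  \label{s}
\end{equation}
The scalar curvature is nonnegative \cite{Ch}, and it is positive unless $M$
is flat \cite{PRS}. Hence $|\nabla f|^{2}\leq f$. By Cao and Zhou \cite{CZ},
with the constant given in \cite[Lemma 2.1]{HM}, the function $f$ has a
minimum point $p$, and for any such point
\begin{equation}
d(p,x)\leq 2\sqrt{f(x)}+20\quad \text{for all }x\in M.  \label{f}
\end{equation}
Thus the sets $D(t)=\{x\in M:f(x)\leq t\}$ are compact.

The curvature satisfies the identities (see \cite{PW} or
\cite[Section 2]{Ca})
\begin{equation}
\begin{aligned}
\Delta _{f}S&=S-2|\Ric|^{2}, &
\Delta _{f}R_{ij}&=R_{ij}-2R_{ikjl}R_{kl},\\
\Delta _{f}\Rm&=\Rm+\Rm\ast \Rm,\qquad &
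R_{ijkl}f_{l}&=\nabla _{j}R_{ik}-\nabla _{i}R_{jk}.
\end{aligned}
\label{id}
\end{equation}
Here $|\Rm\ast \Rm|\leq c_{1}|\Rm|^{2}$ for a universal constant
$c_{1}\geq 1$. Therefore
\begin{equation}
\begin{aligned}
\langle \Ric,\Delta _{f}\Ric\rangle &\geq (1-2|\Rm|)\,|\Ric|^{2},\\
\langle \Rm,\Delta _{f}\Rm\rangle &\geq (1-c_{1}|\Rm|)\,|\Rm|^{2}.
\end{aligned}
\label{inner}
\end{equation}
On the open set where $\Rm\neq 0$, the function $|\Rm|$ is smooth, and the
Kato inequality gives
\begin{equation}
\Delta _{f}|\Rm|\geq |\Rm|-c_{1}|\Rm|^{2}.  \label{kato}
\end{equation}

Finally, let $T$ be a tensor field and $\phi$ a positive function. Since
\begin{equation*}
2\left\vert \langle \nabla \phi ,\nabla |T|^{2}\rangle \right\vert
\leq 4|\nabla \phi |\,|T|\,|\nabla T|
\leq \frac{4}{3}\phi |\nabla T|^{2}+3\frac{|\nabla \phi |^{2}}{\phi }|T|^{2},
\end{equation*}
the product rule yields
\begin{equation}
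\Delta _{f}\left( \phi |T|^{2}\right) \geq \frac{2}{3}\phi |\nabla T|^{2}
+2\phi \langle T,\Delta _{f}T\rangle
+\left( \Delta _{f}\phi -3\frac{|\nabla \phi |^{2}}{\phi }\right) |T|^{2}.
\label{product}
\end{equation}

The dimension enters in an essential way only through the following lemma.

\begin{lemma}[Munteanu--Wang]
\label{Curv}There is a universal constant $c_{0}>0$ such that, wherever
$\nabla f\neq 0$,
\begin{equation*}
|\Rm|^{2}\leq c_{0}\left( |\Ric|^{2}
+\frac{|\nabla \Ric|^{2}}{|\nabla f|^{2}}\right) .
\end{equation*}
\end{lemma}

\begin{proof}
Fix a unit vector $\nu \in \mathbb{R}^{4}$. The linear map
$P\mapsto \left( \Ric(P),P(\cdot ,\cdot ,\cdot ,\nu )\right)$ is injective on
algebraic curvature tensors. Indeed, an element of its kernel is a curvature
tensor on the three dimensional space $\nu ^{\perp }$ with zero Ricci
contraction, and so it vanishes. Hence
\begin{equation*}
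|P|^{2}\leq C\left( |\Ric(P)|^{2}+|P(\cdot ,\cdot ,\cdot ,\nu )|^{2}\right) ,
\end{equation*}
where $C$ is independent of $\nu$ by orthogonal invariance. Take $P=\Rm$ and
$\nu =\nabla f/|\nabla f|$. The last identity in (\ref{id}) gives
$|\Rm(\cdot ,\cdot ,\cdot ,\nu )|\leq 2|\nabla \Ric|/|\nabla f|$, so
$c_{0}=4C$ works.
\end{proof}

We will use the maximum principle in the following form, which requires no
growth assumption.

\begin{lemma}
\label{MP}Let $w$ be a continuous function on $M$ and $\delta >0$ a constant.
If $w$ is smooth and satisfies $\Delta _{f}w\geq \delta w^{2}$ on the set
$\{w>0\}$, then $w\leq 0$ on $M$.
\end{lemma}

\begin{proof}
Suppose that $w(x)>0$. For $R>f(x)$, put $\psi =R-f$ and $G=\psi ^{2}w$. The
maximum of $G$ over $D(R)$ is positive, so it is attained at a point $q$ where
$\psi >0$ and $w>0$. At $q$ we have $\psi \nabla w=2w\nabla f$. Using
(\ref{s}) and $|\nabla f|^{2}\leq f$, we find that at $q$,
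\begin{align*}
0\geq \Delta _{f}G
&=\psi ^{2}\Delta _{f}w+\left( 2\psi (f-2)-6|\nabla f|^{2}\right) w \\
&\geq \left( \delta G-4\psi -6f\right) w\geq \left( \delta G-6R\right) w.
\end{align*}
Thus $(R-f(x))^{2}w(x)\leq G(q)\leq 6R/\delta$, which is false for large $R$.
\end{proof}

We now come to the main computation.

\begin{proposition}
\label{DI}Assume that $S\leq A$ on $M$, and set
\begin{equation*}
v=|\Rm|+\frac{|\Ric|^{2}}{\sqrt{S+1}}.
\end{equation*}
There are positive constants $r_{0}$, $K_{0}$ and $\delta$, depending only on
$A$, such that for every $K\geq K_{0}$,
\begin{equation*}
\Delta _{f}(v-KS)\geq v-KS+\delta v^{2}
\end{equation*}
at all points of $M\setminus D(r_{0})$ where $\Rm\neq 0$.
\end{proposition}

\begin{proof}
Let $\phi =(S+1)^{-1/2}$, $u=\phi |\Ric|^{2}$ and $a=(A+1)^{-1/2}$, so that
$a\leq \phi \leq 1$. The terms in $|\nabla S|^{2}$ cancel in the following
expression, and (\ref{id}) gives
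\begin{equation*}
\Delta _{f}\phi -3\frac{|\nabla \phi |^{2}}{\phi }
=-\frac{1}{2}\phi ^{3}\Delta _{f}S
=\phi ^{3}\left( |\Ric|^{2}-\frac{S}{2}\right)
\geq \phi ^{3}|\Ric|^{2}-\phi .
\end{equation*}
By (\ref{product}) with $T=\Ric$ and (\ref{inner}),
\begin{align*}
\Delta _{f}u &\geq u+au^{2}+\frac{2a}{3}|\nabla \Ric|^{2}-4|\Rm|\,u \\
&\geq u+\frac{a}{2}u^{2}+\frac{2a}{3}|\nabla \Ric|^{2}-\frac{8}{a}|\Rm|^{2}.
\end{align*}
Add to this (\ref{kato}) and the identity
$\Delta _{f}(-KS)=-KS+2K|\Ric|^{2}$, and use
$u^{2}\geq \frac{1}{2}v^{2}-|\Rm|^{2}$. With $L=c_{1}+9/a$, the result is
\begin{equation}
\begin{aligned}
\Delta _{f}(v-KS)\geq {}& v-KS+\frac{a}{4}v^{2}\\
&+\left( \frac{2a}{3}|\nabla \Ric|^{2}+2K|\Ric|^{2}-L|\Rm|^{2}\right) .
\end{aligned}
\label{sum}
\end{equation}
Choose $r_{0}=A+2c_{0}L/a$, $K_{0}=c_{0}L/2$ and $\delta =a/4$. Outside
$D(r_{0})$ we have $|\nabla f|^{2}=f-S>2c_{0}L/a$, so Lemma \ref{Curv} gives
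\begin{equation*}
L|\Rm|^{2}\leq 2K_{0}|\Ric|^{2}+\frac{a}{2}|\nabla \Ric|^{2}.
\end{equation*}
Hence the expression in parentheses in (\ref{sum}) is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $M$ is not flat, so that $S>0$. Since $D(r_{0})$ is
compact, we can choose $K\geq K_{0}$ such that $w=v-KS$ is nonpositive on
$D(r_{0})$. A point where $w>0$ then lies outside $D(r_{0})$, and at such a
point $\Rm\neq 0$ and $w\leq v$. By Proposition \ref{DI},
$\Delta _{f}w\geq \delta w^{2}$ on $\{w>0\}$. Lemma \ref{MP} gives $w\leq 0$,
and therefore $|\Rm|\leq v\leq KS$ on $M$.
\end{proof}

\section{Uniform curvature estimate}

In this section we prove Theorem \ref{Uniform}. The constant found above
involves the minimum of $S$ on $D(r_{0})$. To remove this dependence, we need
a differential inequality that holds on all of $M$. By Lemma \ref{Curv} and
(\ref{s}), the only difficulty is in the region where $f$ is small. There
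$\Delta _{f}f$ is close to $2$, and we exploit this by multiplying
$|\Rm|^{2}$ by a steeply increasing function of $f$.

\begin{proposition}
\label{Bounded}If $|\Rm|\leq \Lambda$ on $M$, then $|\Rm|\leq KS$ on $M$ for
a constant $K$ depending only on $\Lambda$.
\end{proposition}

\begin{proof}
Let $k=2c_{1}(1+4\Lambda )$ and $\chi =2-e^{-kf}$. Since $k\geq 1$,
$1\leq \chi \leq 2$ and $|\nabla f|^{2}\leq f$, we have
\begin{equation*}
\Delta _{f}\chi -3\frac{|\nabla \chi |^{2}}{\chi }
\geq ke^{-kf}\left( 2-f-4k|\nabla f|^{2}\right) \geq ke^{-kf}(2-5kf).
\end{equation*}
From (\ref{inner}) and (\ref{product}),
\begin{align*}
\Delta _{f}\left( \chi |\Rm|^{2}\right) &\geq \chi |\Rm|^{2}
+\left( ke^{-kf}(2-5kf)-4c_{1}\Lambda \right) |\Rm|^{2}, \\
\Delta _{f}|\Ric|^{2} &\geq |\Ric|^{2}+2|\nabla \Ric|^{2}-4\Lambda |\Ric|^{2}.
\end{align*}
For a constant $\lambda >0$ to be chosen, put $K=(2\Lambda +1)\lambda$ and
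\begin{equation*}
w=|\Rm|+\chi |\Rm|^{2}+\lambda |\Ric|^{2}-KS.
\end{equation*}
Combining the last two inequalities with (\ref{kato}) and (\ref{id}), we
obtain, wherever $\Rm\neq 0$,
\begin{equation}
\Delta _{f}w\geq w+k\,h(kf)\,|\Rm|^{2}
+2\lambda \left( |\Ric|^{2}+|\nabla \Ric|^{2}\right) ,  \label{w}
\end{equation}
where $h(s)=e^{-s}(2-5s)-\frac{1}{2}$. Note that $h\geq 0$ on
$[0,\frac{1}{5}]$ and $h\geq -3$ on $[0,\infty )$.

At a point where $kf>\frac{1}{5}$, equation (\ref{s}) shows that
$|\nabla f|^{2}\geq \frac{1}{10k}$ or $S\geq \frac{1}{10k}$. In the first case
we apply Lemma \ref{Curv}. In the second case $|\Ric|\geq \frac{1}{20k}$, so
$|\Rm|\leq 20k\Lambda |\Ric|$. In both cases,
\begin{equation*}
|\Rm|^{2}\leq N\left( |\Ric|^{2}+|\nabla \Ric|^{2}\right) ,\qquad
N=10kc_{0}+400k^{2}\Lambda ^{2}.
\end{equation*}
Take $\lambda =\frac{3}{2}kN$. Then (\ref{w}) gives $\Delta _{f}w\geq w$
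wherever $\Rm\neq 0$, and in particular on $\{w>0\}$. As $w$ is bounded above
by some constant $C>0$, we have $\Delta _{f}w\geq w^{2}/C$ on $\{w>0\}$. Lemma
\ref{MP} gives $w\leq 0$, so $|\Rm|\leq KS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
Let $v$, $r_{0}$, $K_{0}$ and $\delta$ be as in Proposition \ref{DI}, and let
$B=\sup_{D(r_{0})}|\Rm|$. The function
\begin{equation*}
w=v-K_{0}S-\left( B+4B^{2}\right)
\end{equation*}
is nonpositive on $D(r_{0})$. As in the proof of Theorem \ref{Main},
Proposition \ref{DI} gives $\Delta _{f}w\geq \delta w^{2}$ on $\{w>0\}$, and
Lemma \ref{MP} gives $w\leq 0$. Hence
\begin{equation*}
|\Rm|\leq K_{0}A+B+4B^{2}\quad \text{on }M.
\end{equation*}
By Proposition \ref{Bounded}, $|\Rm|\leq c\,S$ with $c$ depending only on $A$
and an upper bound for $B$. Finally, (\ref{f}) shows that
$D(r_{0})\subset B_{p}(\rho )$ for $\rho =2\sqrt{r_{0}}+21$, which depends
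only on $A$.
\end{proof}

\end{document}
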